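\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{booktabs,enumerate}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newcommand{\sub}{\subseteq}
\newcommand{\MSM}{\mathsf{MSM}}
\newcommand{\NL}{\mathbf{NL}}
\newcommand{\PTIME}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A Single Reduction for the Trichotomy in Inclusion Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every team has a largest subteam that satisfies a given formula of inclusion logic. Hannula and Hella proved that, for a fixed conjunction of unary inclusion atoms, membership in this subteam is trivial, complete for non-deterministic logarithmic space, or complete for polynomial time, and they determined which conjunctions fall into each class. In this article we give a simpler proof of the full trichotomy. All lower bounds come from one team, obtained by joining two edge relations of a monotone circuit. The team needs no auxiliary values, and its analysis does not depend on how the atoms are oriented.
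\end{abstract}

\section{Introduction}
In this article we revisit the complexity of maximal subteams in inclusion logic. This logic, due to Galliani \cite{galliani12}, is interpreted over sets of assignments, called teams. Its characteristic atom $x\sub y$ says that each value of $x$ in the team is also a value of $y$. The problem $\MSM(\phi)$ is to decide whether an assignment survives when a team is cut down to its largest subteam satisfying $\phi$. In database terms, this subteam is the unique subset repair of a table under inclusion dependencies \cite{ChomickiM05,CateFK15}.

Hannula and Hella \cite{HH} classified $\MSM(\phi)$ for all conjunctions $\phi$ of unary atoms. Leaving aside trivial atoms $x\sub x$, the problem is $\NL$-complete for one atom or two mutually inverse atoms, and $\PTIME$-complete for every other non-empty conjunction. We know of no proof of this classification other than theirs. Among related lower bounds, Hella et al.\ \cite{HKMV} reduce monotone circuit value to model checking for propositional inclusion logic, using a formula that grows with the circuit. Marconi and Rosati \cite{MR} reduce Horn satisfiability to repair checking for one particular set of linear dependencies.

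The proof in \cite{HH} treats the two lower bounds separately. For $\PTIME$-hardness it lists the four ways in which two atoms can be positioned: with a common right side, with a common left side, consecutively, or disjointly. The first three are handled by a gadget that gives each AND gate an auxiliary value and three assignments. Correctness is shown by extracting a witnessing subcircuit in one direction, and by building a strategy for the evaluation game in the other. The strategy has to be traced through the gadget separately for each of the three positions. The fourth position and any further variables are then added by copying columns.

We replace the gadget and its case analysis by one observation. Suppose that the columns $y$ and $x$ of a team list tails and heads of edges of a graph, and that $x\sub y$ holds. Then \emph{each} of the two columns contains a successor of every one of its vertices. So if two atoms carry two graphs and share a column, that column has this property for both graphs, no matter on which side of either atom it stands. Having a successor in both graphs expresses AND, and the choice of a successor expresses OR. Using the same atom twice gives the $\NL$ lower bound. The price is that our team has polynomial rather than linear size.

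Several ingredients are retained from \cite{HH}: the two source problems, the storing of edges as assignments, the use of the constant true as padding, the identification of two columns when the atoms are disjoint, and the idea that a positive instance should yield a subteam satisfying all unary atoms at once. To obtain that subteam we use the familiar principle that locally consistent constraints on a tree can be solved by propagation \cite{BFMY,Freuder}. The upper bounds use known arguments, which we write out in full. The only results taken without proof are the hardness of monotone circuit value and of graph reachability.

\section{Preliminaries}
We write $\NL$ for non-deterministic logarithmic space and $\PTIME$ for polynomial time. Hardness always refers to logarithmic-space many-one reductions.

\subsection{Teams and Inclusion Atoms}
A \emph{team} $X$ is a set of assignments, that is, of functions from a common finite set of variables into the domain of a model. All our teams are finite. The set $X(x)=\{s(x)\mid s\in X\}$ is the \emph{column} of $x$. A \emph{unary inclusion atom} $x\sub y$ is interpreted by
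\[X\models x\sub y \iff X(x)\sub X(y),\]
and it is \emph{trivial} if $x$ and $y$ are the same variable. A team satisfies a conjunction if it satisfies every conjunct. The model only supplies the values, so we omit it from the notation.

\subsection{Monotone Circuits}
By a \emph{circuit} we mean a finite directed acyclic graph with an output node $o$ and a childless constant node $\top$. Each node other than $\top$ is either an OR gate, with any number of children, or an AND gate, with a first and a second child. The node $\top$ is true, an OR gate is true if some child is true, and an AND gate is true if both children are true.

\begin{prop}[\cite{Goldschlager,Jones}]\label{prop:circuit}
Deciding whether the output of a circuit is true is $\PTIME$-hard. For circuits without AND gates it is $\NL$-hard.
\end{prop}

The first claim is Goldschlager's theorem \cite{Goldschlager}, with a true input written as an OR gate whose only child is $\top$, and a false input as an OR gate without children. The second restates the $\NL$-hardness of directed reachability \cite{Jones}. Given a graph with $n$ vertices, among them $a$ and $b$, take an OR gate $(c,j)$ for each vertex $c$ and each $0\le j\le n$. Give it the child $(d,j-1)$ for each edge $(c,d)$ if $j>0$, and the child $\top$ if $c=b$. Then $(a,n)$ is true iff $b$ is reachable from $a$.

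\section{Maximal Subteam Membership}
Let $\phi$ be a conjunction of unary inclusion atoms. A union of teams that satisfy $\phi$ again satisfies $\phi$, and so does the empty team. Hence each team $X$ has a largest subteam satisfying $\phi$, which we denote by $\nu(X,\phi)$.

\begin{defi}
For a fixed $\phi$, the problem $\MSM(\phi)$ takes a team $X$ and an assignment $s\in X$, and asks whether $s\in\nu(X,\phi)$.
\end{defi}

Given a binary relation $R$, call a set $S$ \emph{$R$-serial} if every $a\in S$ has an $R$-successor in $S$. The observation from the introduction now reads as follows.

\begin{lem}\label{lem:serial}
Suppose that $Y\models x\sub y$, and that $(s(y),s(x))\in R$ for all $s\in Y$. Then both $Y(x)$ and $Y(y)$ are $R$-serial.
\end{lem}
\begin{proof}
We have $Y(x)\sub Y(y)$, and each element of the larger set has an $R$-successor in the smaller one.
\end{proof}

We apply this to two relations $R_1,R_2$ on the node set $N$ of a circuit. Let $(a,b)\in R_i$ iff
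\begin{itemize}
\item $a$ is an OR gate and $b$ is any of its children, or
\item $a$ is an AND gate and $b$ is its $i$th child, or
\item $a=\top$ and $b$ is any node.
\end{itemize}
Note that $R_1=R_2$ if there are no AND gates.

\begin{lem}\label{lem:true}
Let $T$ be the set of true nodes of a circuit.
\begin{enumerate}[(a)]
\item For $i=1,2$, each node of $T$ has an $R_i$-successor and an $R_i$-predecessor in $T$.
\item If $S\sub N$ is both $R_1$-serial and $R_2$-serial, then $S\sub T$.
\end{enumerate}
\end{lem}
\begin{proof}
By definition, a gate is true iff it has a true $R_1$-successor and a true $R_2$-successor. This gives (a), since $\top$ is a predecessor of every node, itself included. It also shows that a false gate in $S$ would have a false child in $S$. As the circuit is finite and acyclic, (b) follows.
\end{proof}

\section{Complexity of Maximal Subteam Membership}
We now state the trichotomy in the terminology of \cite{HH}.

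\begin{defi}
The \emph{inclusion graph} $G_\Sigma$ of a set $\Sigma$ of unary inclusion atoms has the variables of $\Sigma$ as its vertices, and an edge $(x,y)$ for each non-trivial atom $x\sub y$ in $\Sigma$.
\end{defi}

\begin{thm}[Hannula and Hella \cite{HH}]\label{thm:main}
For the conjunction $\phi$ of any finite set $\Sigma$ of unary inclusion atoms, the following hold.
\begin{enumerate}[(a)]
\item If $G_\Sigma$ has no edges, then every instance of $\MSM(\phi)$ is positive.
\item If the edge set of $G_\Sigma$ has the form $\{(x,y)\}$ or $\{(x,y),(y,x)\}$, then $\MSM(\phi)$ is $\NL$-complete.
\item In all other cases, $\MSM(\phi)$ is $\PTIME$-complete.
\end{enumerate}
\end{thm}

\begin{proof}
Trivial atoms hold in every team. This proves (a), and lets us discard such atoms in (b) and (c).

\medskip\noindent
\textbf{Hardness.} We first choose atoms $x_1\sub y_1$ and $x_2\sub y_2$ from $\Sigma$ with $x_1\neq y_2$. In case (b), take the same atom twice. In case (c), take two distinct atoms that are not inverses of each other. Then $x_1\neq y_2$ or $x_2\neq y_1$, and we number the atoms so that the former holds. If the chosen atoms have a common variable, let $w_1=w_2$ be such a variable. Otherwise let $w_1=y_1$ and $w_2=y_2$.

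We reduce from the problems of Proposition~\ref{prop:circuit}. Consider a circuit with node set $N$, output $o$, and set of true nodes $T$, and in case (b) assume that it has no AND gates. Let $V$ be the set of variables of $\Sigma$. Define $X$ as the team of all $s\colon V\to N$ such that
\begin{equation}\label{eq:team}
(s(y_1),s(x_1))\in R_1,\qquad (s(y_2),s(x_2))\in R_2,\qquad s(w_1)=s(w_2)
\end{equation}
(see Fig.~\ref{fig:example}). Let $s_0$ map $x_1$ to $o$ and all other variables to $\top$. Then $s_0(y_1)=s_0(y_2)=\top$, whence $s_0\in X$. Since $V$ is fixed, $X$ can be listed in logarithmic space by testing \eqref{eq:team} on every assignment. It remains to show that
\[s_0\in\nu(X,\phi)\iff o\in T.\]

Suppose that $s_0\in Y\sub X$ and $Y\models\phi$. Since $w_i\in\{x_i,y_i\}$, Lemma~\ref{lem:serial} shows that the set $Y(w_1)=Y(w_2)$ is both $R_1$-serial and $R_2$-serial. By Lemma~\ref{lem:true}(b),
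\[o\in Y(x_1)\sub Y(w_1)\sub T.\]

Conversely, suppose that $o\in T$. Let $Y$ consist of those assignments of $X$ whose values all lie in $T$. Then $s_0\in Y$. We show that $Y(z)=T$ for every $z\in V$, so that $Y$ satisfies every atom of $\Sigma$.

Regard each condition in \eqref{eq:team} as an undirected edge between its two variables, omitting the third if $w_1=w_2$. In case (b) the first two conditions are identical, as $R_1=R_2$, and we keep only one of them. In case (c) the two atoms either share exactly one variable, or are disjoint and linked by the third condition. Thus the conditions form a path without parallel edges. Whenever one variable of a condition has a value in $T$, the condition can be met by giving the other variable a value in $T$. This is Lemma~\ref{lem:true}(a) for the first two conditions, and it is obvious for the third.

Now let $z\in V$ and $a\in T$, and set $s(z)=a$. If $z$ is on the path, extend $s$ along the path, one edge at a time, moving away from $z$. Give the value $\top$ to all variables that are still unassigned. If $z$ is not on the path, this also meets \eqref{eq:team}, because $(\top,\top)\in R_1\cap R_2$. Hence $s\in Y$ and $a\in Y(z)$, as required.

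\medskip\noindent
\textbf{Membership.} For (c) we use the standard deletion procedure (cf.\ \cite{ChomickiM05,CateFK15}). Given any team $X$, start with $Y=X$. As long as there are $t\in Y$ and an atom $x\sub y$ in $\Sigma$ with $t(x)\notin Y(y)$, delete $t$ from $Y$. Such a $t$ lies in no subteam of $Y$ that satisfies $\phi$, so $\nu(X,\phi)\sub Y$ holds throughout. After at most $|X|$ deletions we have $Y\models\phi$, and thus $Y=\nu(X,\phi)$. This takes polynomial time.

For (b), consider the graph on $X$ with an edge from $t$ to $t'$ iff $t(x)=t'(y)$.\footnote{This graph is used in the same way in \cite{HH}, where the observation for a single atom is credited to Kolaitis.} A subteam satisfies $x\sub y$ iff each of its members has a successor in it, and it satisfies $y\sub x$ iff each of its members has a predecessor in it. Therefore $s\in\nu(X,x\sub y)$ iff an infinite walk starts at $s$, and $s\in\nu(X,x\sub y\wedge y\sub x)$ iff a two-way infinite walk passes through $s$. Indeed, such a walk can be followed inside any satisfying subteam that contains $s$, and conversely the vertices of the walk form such a subteam. A walk of $|X|$ steps repeats a vertex, and hence yields an infinite walk. So it suffices to guess $|X|$ steps forward from $s$ and, if $y\sub x$ is present, also $|X|$ steps backward from $s$. Storing the current step and a counter takes logarithmic space.
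\end{proof}

\begin{figure}[ht]
\centering
\begin{tabular}[t]{ccc}
\multicolumn{3}{c}{$g$ has the child $\top$}\\
\toprule
$x$ & $y$ & $z$\\
\midrule
$\top,o,g$ & $\top$ & $\top,g$\\
$\top$ & $o$ & $\top$\\
$\top$ & $g$ & $\top,o$\\
\bottomrule
\end{tabular}
\qquad\qquad
\begin{tabular}[t]{ccc}
\multicolumn{3}{c}{$g$ has no children}\\
\toprule
$x$ & $y$ & $z$\\
\midrule
$\top,o,g$ & $\top$ & $\top$\\
$\top$ & $o$ & $\top$\\
\bottomrule
\end{tabular}
\caption{The team $X$ for $x\sub y\wedge y\sub z$ and the circuit $o=\top\wedge g$, where $g$ is an OR gate. A line stands for all combinations of its entries. On the left $o$ is true, and the three columns are equal. On the right $o$ is false: $(\top,o,\top)$ violates $y\sub z$, and after its deletion $s_0=(o,\top,\top)$ violates $x\sub y$.}\label{fig:example}
\end{figure}

\section{Conclusion}
We have derived both lower bounds of the trichotomy from the single team \eqref{eq:team}. The proof also shows why a pair of inverse atoms is exceptional. Any other two distinct non-trivial atoms form a forest when directions are ignored, so they can carry two different relations without obstructing propagation. Inverse atoms occupy the same pair of columns, which leaves room in \eqref{eq:team} for only one relation, and hence only for OR gates. The further results of \cite{HH}, such as those on teams with a key and on a fragment capturing $\NL$, have separate proofs, which we have not tried to simplify.

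\end{document}
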